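\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newcommand{\G}{\boldsymbol G}
\newcommand{\minf}{m_{\mathrm{inf}}}
\newcommand{\malg}{m_{\mathrm{alg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm e}
\newcommand{\pr}{\mathbb P}
\newcommand{\Erw}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\whp}{w.h.p.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the information-theoretic threshold for group testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Group testing asks us to find the few infected members of a large population by means of pooled tests, each of which reveals only whether its pool contains someone infected.
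For the design in which every individual picks the same number of tests at random with replacement, Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick determined the sharp threshold for exact recovery.
We give a short, self-contained proof of both halves of their theorem.
Once every infected individual has four tests to itself, a single union bound excludes all alternative solutions of the right size, whatever their overlap with the truth.
One counting inequality then shows that the number of infected individuals need not be known, and also reduces the converse to finding one redundant infected individual.
The only concentration inequality that we use is Chebyshev's.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Suppose that $k$ out of $n$ individuals carry a disease.
Following Dorfman~\cite{Dorfman}, we may test individuals in groups, a test being positive exactly when its group has an infected member.
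If all groups must be fixed in advance, how many tests does it take to diagnose everybody?

The following design was analysed by Aldridge, Johnson and Scarlett~\cite{AJS16,JAS}.
Each individual throws $\Delta$ balls into $m$ tests, all balls independently and uniformly at random, and joins every test that receives one of its balls.
We write $\G=\G(n,m,\Delta)$ for the resulting bipartite multi-graph.
Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick~\cite{CGHL} found the number of tests that this design requires, and later showed that asymptotically no non-adaptive design does better~\cite{Optimal}.
The purpose of this paper is to prove the threshold theorem of~\cite{CGHL} by a few elementary estimates.
No result from the group testing literature is assumed.

\subsection{The information-theoretic threshold}
Let $k\sim n^\theta$ for a fixed $0<\theta<1$.\footnote{The proofs use only $\log k\sim\theta\log n$, so they also cover $k\sim Cn^\theta$.}
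The set $K$ of infected individuals is a uniformly random $k$-set, independent of $\G$.
For a set $S$ of individuals let $\partial S$ be the set of tests that contain a member of $S$.
Thus the test results amount to the set $\partial K$ of positive tests.
Call $S$ \emph{satisfying} if $\partial S=\partial K$, and let
\begin{equation}\label{eq_minf}
\minf=\frac{k\log(n/k)}{\min\left\{1,\frac{1-\theta}{\theta}\log2\right\}\log 2}
\sim\max\left\{\frac{k\log(n/k)}{\log2},\ \frac{k\log k}{\log^22}\right\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CGHL}}]\label{Thm_inf}
Fix $0<\theta<1$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $m>(1+\eps)\minf$ and $\Delta\sim(m/k)\log2$, then with high probability $K$ is the only satisfying set of size at most $k$.
Hence the algorithm that receives $\G,\partial K$ and returns a smallest satisfying set finds $K$ with high probability.
\item If $m<(1-\eps)\minf$, then for every $\Delta=\Delta(n)\geq1$, every algorithm that receives $\G,\partial K,k$ returns $K$ with probability $o(1)$.
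\end{enumerate}
\end{theorem}

Part (i) includes the choice $\Delta=\lceil(m/k)\log2\rceil$ made in~\cite{CGHL}.
It also includes the reduction to minimum vertex cover obtained there.
Indeed, the satisfying sets are the vertex covers of the hypergraph that the positive tests induce on the individuals who lie in no negative test.

\subsection{Efficient algorithms for group testing}
Our lemmas also yield the second theorem of~\cite{CGHL}, which concerns two algorithms from~\cite{ABJ}.
Call an individual a \emph{candidate} if it lies in no negative test.
Both algorithms begin by marking each individual that is the sole candidate in some test.
The algorithm {\tt DD} then returns the marked set.
The algorithm {\tt SCOMP} goes on while there are positive tests without a marked member.
In each step it marks a candidate that lies in the most such tests, with ties resolved uniformly at random, and at the end it returns the marked set.
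Let
\[
\malg=\frac{k\log(n/k)}{\min\left\{1,\frac{1-\theta}{\theta}\right\}\log^22}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{CGHL}}]\label{Thm_alg}
Fix $0<\theta<1$ and $\eps>0$.
If $m<(1-\eps)\malg$, then for every $\Delta=\Delta(n)\geq1$ each of {\tt DD} and {\tt SCOMP} returns $K$ with probability $o(1)$.
\end{theorem}

We prove Theorem~\ref{Thm_inf} in Sections~\ref{Sec_start}--\ref{Sec_lower}.
Theorem~\ref{Thm_alg} is a by-product, derived in Section~\ref{Sec_alg}.

\subsection{Discussion and related work}
The value $\minf$ was predicted heuristically by M\'ezard, Tarzia and Toninelli~\cite{MTT}.
Before~\cite{CGHL} it was known that the error probability cannot vanish below $\minf$, and that $\minf$ is attained for $\theta\geq1/2$~\cite{AJS16,JAS}.
For $\theta\leq1/3$ it was attained by a different design~\cite{SC}.

To our knowledge, the argument of~\cite{CGHL} has remained the most direct route to Theorem~\ref{Thm_inf}.
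It is the one sketched in the monograph~\cite{Survey}, and the one recently extended to threshold group testing in~\cite{HMR}.
Other later work addresses harder problems with heavier tools.
The lower bounds of~\cite{BPS,Optimal} hold for all designs, the efficient algorithm of~\cite{Optimal} uses a spatially coupled design, and~\cite{CS} treats the present design with noisy tests.

The proof in~\cite{CGHL} conditions on the test degrees and works in the pairing model.
We never look at the test degrees.
Beyond this, there are three simplifications.

\emph{One bound for all overlaps.}
In~\cite{CGHL}, sets far from $K$ and sets close to $K$ are excluded by two different moment calculations.
The second is conditional on each infected individual having $\Omega(\log n)$ private tests, that is, tests without another infected member.
We observe that four private tests suffice, and that their effect can be inserted into the first calculation as one extra factor.
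The sum over all overlaps is then bounded by a single power series.

\emph{Counting in place of healthy individuals.}
Both the converse in~\cite{CGHL} and the removal of the assumption that $k$ is known need an estimate of the number of healthy individuals that lie only in positive tests.
We replace both uses by the fact that there are far fewer sets of size less than $k$ than of size $k$ (Lemma~\ref{Lem_count}).

\emph{One converse for all $\Delta$.}
We expose the infected individuals in two rounds, so that those of the second round are covered by the first round independently of each other.
This replaces a second moment calculation for the redundant infected individuals, as well as the separate treatment of very small and very large $\Delta$.

Several ingredients are borrowed.
From~\cite{CGHL} we keep the first moment over overlaps, the idea of controlling it through private tests, and the passage to independent variables at a polynomial cost.
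We carry out that passage by the textbook Poisson approximation for balls and bins~\cite[Section~5.4]{MU}.
The smallest satisfying set algorithm is from~\cite{ABJ}.
The occupancy view of $|\partial S|$ and the optimisation behind the constant $\log^22$ appear in~\cite{AJS16,JAS}, and two-round exposure is a standard device for random graphs.
The first inequality of Lemma~\ref{Lem_count} is the counting bound of~\cite{BJA}, which Aldridge~\cite{Ald17} refined by restricting it to typical outcomes.
Our second inequality restricts it to the outcomes of smaller sets instead.
We have not seen this variant elsewhere, but it is akin to the observation that, when individuals are infected independently, the tests say nothing about an individual all of whose tests contain someone else who is infected~\cite{Ald19,BPS}.

\subsection{Notation}
Logarithms are natural, limits are taken as $n\to\infty$, and $n$ is assumed to be large.
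An event holds with high probability (\whp) if its probability is $1-o(1)$.
We write $\partial x=\partial\{x\}$; this is a set, without multiplicities.
Algorithms may be randomised, and their running time is unrestricted.
The randomness of $K$ matters only in the counting argument of Lemma~\ref{Lem_count}.
In all other estimates we condition on $K$ and treat it as a fixed set, which by symmetry does not affect the probabilities in question.

\section{Getting started}\label{Sec_start}

Two lemmas serve both halves of the proof.
The first holds for any design that is independent of $K$.
Let $\cL$ be the event that there is a satisfying set of size less than $k$.

\begin{lemma}\label{Lem_count}
Consider any algorithm that receives $\G,\partial K,k$, and let $\cC$ be the event that it returns $K$. Then
\[
\pr[\cC]\leq 2^m\binom nk^{-1}\qquad\text{and}\qquad\pr[\cC\cap\cL]\leq\frac{k}{n-2k}=o(1).
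\]
\end{lemma}

\begin{proof}
Condition on $\G$ and on the random bits of the algorithm.
Then $K$ is still uniform, and the output is a function of $\partial K$.
So the $k$-sets on which the algorithm is correct have distinct sets of positive tests.
There are $2^m$ sets of tests in total, which gives the first bound.
At most $\sum_{j<k}\binom nj$ of them have the form $\partial S$ with $|S|<k$.
Since $\binom n{j-1}\leq\frac k{n-k}\binom nj$ for $1\leq j\leq k$, we obtain
\[
\pr[\cC\cap\cL]\leq\binom nk^{-1}\sum_{j<k}\binom nj\leq\sum_{i\geq1}\left(\frac k{n-k}\right)^i=\frac k{n-2k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem_occ}
Let $S$ be a fixed set of $s\geq1$ individuals, let $X=|\partial S|/m$ and let $q=(1-1/m)^{s\Delta}$. Then
\[
\Erw[X]=1-q\qquad\text{and}\qquad\Var[X]\leq q(1-q)/m.
\]
\end{lemma}

\begin{proof}
The balls of $S$ miss a given test with probability $q$.
They miss two given tests with probability $(1-2/m)^{s\Delta}\leq q^2$.
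Thus $mX$ is a sum of $m$ indicators with mean $1-q$ and non-positive covariances.
\end{proof}

\section{The information-theoretic upper bound}\label{Sec_upper}

In this section $m>(1+\eps)\minf$ and $\lambda=k\Delta/m\to\log2$.
The two terms of the maximum in~\eqref{eq_minf} give
\begin{equation}\label{eq_Delta}
\eul^\Delta\geq(n/k)^{1+\eps/2}\qquad\text{and}\qquad2^\Delta\geq k^{1+\eps/2}.
\end{equation}
Our main task is to prove the following.

\begin{proposition}\label{Prop_unique}
With high probability $K$ is the only satisfying set of size $k$.
\end{proposition}

The \emph{private tests} of $x\in K$ are those in $\partial x\setminus\partial(K\setminus\{x\})$.
Let $\cR$ be the event that every $x\in K$ has at least four private tests.

\begin{lemma}\label{Lem_private}
We have $\pr[\cR]=1-o(1)$.
\end{lemma}

\begin{proof}
Since $(1-1/m)^{k\Delta}\to1/2$, Lemma~\ref{Lem_occ} and Chebyshev's inequality yield a number $\beta=1/2+o(1)$ such that $|\partial K|\leq\beta m$ \whp{}
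Fix $x\in K$.
Throw the balls of $K\setminus\{x\}$ first, and then those of $x$ one at a time.
The number of private tests of $x$ equals the number of its balls that land in an empty test.

Call a ball of $x$ \emph{wasted} if it lands in an occupied test at a time when at most $\beta m$ tests are occupied.
Whatever happened earlier, each ball is wasted with conditional probability at most $\beta$.
If $|\partial K|\leq\beta m$ and $x$ has at most three private tests, then at least $\Delta-3$ of its balls are wasted.
A union bound over $x$ and these balls, together with~\eqref{eq_Delta}, gives
\[
1-\pr[\cR]\leq o(1)+k\binom\Delta3\beta^{\Delta-3}=o(1)+k\,2^{-(1+o(1))\Delta}=o(1).\qedhere
\]
\end{proof}

The next estimate covers every possible overlap with $K$.
Put $\eta=3\,|1-2\eul^{-\lambda}|$, so that $\eta=o(1)$.

\begin{lemma}\label{Lem_one}
Let $S\neq K$ be a fixed $k$-set, let $r=|K\setminus S|$ and let $\alpha=r/k$. Then
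\[
\pr[\cR\text{ occurs and }\partial S=\partial K]\leq\eul^3(k\Delta)^{3/2}\,(\alpha\Delta)^{4r}\,\eul^{-(1-\eta)r\Delta}.
\]
\end{lemma}

\begin{proof}
The three groups $K\cap S$, $K\setminus S$ and $S\setminus K$ throw $(k-r)\Delta$, $r\Delta$ and $r\Delta$ balls, respectively.
Call a test \emph{shared} if it is hit by both of the last two groups.
Call it \emph{separating} if it is hit by exactly one of the last two groups and not by the first.
If $\partial S=\partial K$, then no test is separating.
If $\cR$ occurs as well, then the members of $K\setminus S$ have at least $4r$ private tests altogether.
These tests are not hit by $K\cap S$, so they must be shared.
It therefore suffices to bound the probability of the event
\[
\cE=\{\text{no test is separating and at least $4r$ tests are shared}\}.
\]

Let $\pr^*$ refer to the experiment in which the numbers of balls thrown by the three groups are independent Poisson variables with means $(k-r)\Delta$, $r\Delta$ and $r\Delta$.
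Conditioning all three to equal their means recovers the original experiment.
A Poisson variable with integer mean $t\geq1$ equals $t$ with probability $\eul^{-t}t^t/t!\geq1/(\eul\sqrt t)$, and for $t=0$ this probability is one.
Hence
\begin{equation}\label{eq_Po}
\pr[\cE]\leq\eul^3(k\Delta)^{3/2}\,\pr^*[\cE].
\end{equation}

Under $\pr^*$, each test receives Poisson numbers of balls from the three groups, with means $(1-\alpha)\lambda$, $\alpha\lambda$ and $\alpha\lambda$, and all these $3m$ numbers are independent.
Let $p=1-\eul^{-\alpha\lambda}\leq\alpha\lambda$.
A test is shared with probability $p^2$, and it is not separating with probability
\[
u=1-2\eul^{-(1-\alpha)\lambda}p(1-p)=1-2\eul^{-\lambda}p.
\]
The first expression shows that $u\geq1/2$.
Since $\log2<2/\eul$, we may assume that $\lambda\leq2/\eul$, and thus $\eul^{\alpha\lambda}\leq3$.
So the second expression gives
\[
u\leq1-p+\eta p/3\leq\eul^{-\alpha\lambda}(1+\eta\alpha\lambda)\leq\eul^{-(1-\eta)\alpha\lambda}.
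\]
Now take a union bound over the choice of $4r$ shared tests.
Because $m\alpha\lambda=r\Delta$, we have $mp^2\leq r\lambda\alpha\Delta$, and therefore
\[
\pr^*[\cE]\leq\binom m{4r}p^{8r}u^{m-4r}
\leq\left(\frac{\eul mp^2}{4ru}\right)^{4r}u^m
\leq\left(\frac{\eul\lambda}{2}\,\alpha\Delta\right)^{4r}\eul^{-(1-\eta)r\Delta}.
\]
As $\eul\lambda/2\leq1$, the lemma follows from~\eqref{eq_Po}.
\end{proof}

Half of the factor $\alpha^{4r}$ will pay for the choice of $S$, and the other half for the loss in~\eqref{eq_Po}.
This is why we asked for four private tests.

\begin{proof}[Proof of Proposition~\ref{Prop_unique}]
For $1\leq r\leq k$, the number of $k$-sets $S$ with $|K\setminus S|=r$ is
\[
\binom kr\binom{n-k}r\leq\left(\frac{\eul^2n}{k}\right)^r\left(\frac kr\right)^{2r}.
\]
Let $\rho=\eul^2\Delta^4(n/k)\eul^{-(1-\eta)\Delta}$.
By~\eqref{eq_Delta} we have $\Delta\to\infty$ and $\rho=\eul^{-\Omega(\Delta)}$.
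By Lemma~\ref{Lem_one} and the inequality $(r/k)^{2r}\leq(r/k)^2$, the probability that $\cR$ occurs and some $k$-set other than $K$ is satisfying is at most
\[
\eul^3(k\Delta)^{3/2}\sum_{r=1}^k\left(\frac rk\right)^{2r}\rho^r
\leq\eul^3\Delta^{3/2}\sum_{r\geq1}r^2\rho^r=O(\Delta^{3/2}\rho)=o(1).
\]
Lemma~\ref{Lem_private} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_inf}(i)]
Apply Lemma~\ref{Lem_count} to an algorithm that is told $k$ and returns some satisfying $k$-set.
Proposition~\ref{Prop_unique} shows that $\pr[\cC]=1-o(1)$.
Hence $\pr[\cL]\leq\pr[\cC\cap\cL]+o(1)=o(1)$.
So \whp{} there is neither a second satisfying set of size $k$ nor a smaller one.
\end{proof}

\section{The information-theoretic lower bound}\label{Sec_lower}

From now on $\Delta\geq1$ is arbitrary and $0<\eps<1$.
The first bound of Lemma~\ref{Lem_count} accounts for the first term of the maximum in~\eqref{eq_minf}.
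For the second term it suffices to find one infected individual that the test results can do without.

\begin{proposition}\label{Prop_redundant}
If $m\leq(1-\eps+o(1))k\log k/\log^22$, then \whp{} $K\setminus\{x\}$ is satisfying for some $x\in K$.
\end{proposition}

Given the balls of a set $S$, an individual $x\notin S$ satisfies $\partial x\subseteq\partial S$ with probability $(|\partial S|/m)^\Delta$.
We bound this quantity from below in a way that does not depend on $\Delta$.

\begin{lemma}\label{Lem_cover}
Let $S$ be a fixed set of $s\geq1$ individuals and let $X=|\partial S|/m$.
With probability at least $1-8m/s^2$,
\[
X^\Delta\geq\frac12\exp\left(-\frac ms\log^22\right).
\]
\end{lemma}

\begin{proof}
Let $\mu=s\Delta/m$ and $z=\eul^{-\mu}$.
The number $q$ from Lemma~\ref{Lem_occ} satisfies $q\leq z$, so $q/(1-q)\leq1/(\eul^\mu-1)\leq2/\mu^2$.
By Chebyshev's inequality,
\[
\pr\left[X<\left(1-\frac1{2\Delta}\right)(1-q)\right]\leq\frac{4\Delta^2q}{m(1-q)}\leq\frac{8\Delta^2}{m\mu^2}=\frac{8m}{s^2}.
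\]
Outside this event, Bernoulli's inequality and the identity $\Delta=-(m/s)\log z$ give
\[
X^\Delta\geq\frac12(1-z)^\Delta=\frac12\exp\left(-\frac ms f(z)\right),\qquad\text{where }f(z)=\log(z)\log(1-z).
\]
It remains to check that $f\leq\log^22$ on $(0,1)$.
The function $z(1-z)f'(z)=(1-z)\log(1-z)-z\log z$ is concave on $(0,1/2)$ and tends to zero at both ends, so it is non-negative there.
As $f(z)=f(1-z)$, the maximum of $f$ is $f(1/2)=\log^22$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_redundant}]
Fix $S\subseteq K$ of size $s=k-\lceil k/\log k\rceil$ and throw its balls first.
Since $s\sim k$ and $m=o(s^2)$, Lemma~\ref{Lem_cover} shows that $X^\Delta\geq k^{-1+\eps-o(1)}$ \whp{}
Condition on such an outcome.
The events $\partial x\subseteq\partial S$ for $x\in K\setminus S$ are now independent, and each has probability $X^\Delta$.
The probability that none of them occurs is at most
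\[
\exp\left(-(k-s)X^\Delta\right)\leq\exp\left(-k^{\eps-o(1)}\right)=o(1).
\]
Finally, if $x\in K\setminus S$ and $\partial x\subseteq\partial S$, then $K\setminus\{x\}$ is satisfying.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_inf}(ii)]
Let $\cC$ be the event that the algorithm returns $K$.
If $\frac{1-\theta}\theta\log2\geq1$, then $2^m\leq(n/k)^{(1-\eps)k}$.
As $\binom nk\geq(n/k)^k$, the first bound of Lemma~\ref{Lem_count} gives $\pr[\cC]\leq(k/n)^{\eps k}=o(1)$.
Otherwise $\minf\sim k\log k/\log^22$, and Proposition~\ref{Prop_redundant} shows that $\pr[\cL]=1-o(1)$.
The second bound of Lemma~\ref{Lem_count} then gives $\pr[\cC]\leq\pr[\cC\cap\cL]+o(1)=o(1)$.
\end{proof}

\section{The {\tt SCOMP} algorithm}\label{Sec_alg}

Theorem~\ref{Thm_alg} follows from one more application of Lemma~\ref{Lem_cover}, this time with the healthy individuals in the second round.

\begin{proof}[Proof of Theorem~\ref{Thm_alg}]
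By passing to subsequences we may treat the cases below one at a time.
If $\theta\geq1/2$, then $\malg=\minf$ and Theorem~\ref{Thm_inf}(ii) applies.
It also applies if $m<k$.
So assume that $k\leq m<(1-\eps)k\log(n/k)/\log^22$.

Suppose first that $\Delta>\log^3n$.
Then all tests are positive, except with probability at most $m\eul^{-k\Delta/m}=o(1)$.
As in the proof of Lemma~\ref{Lem_count}, given $\G$ and its random bits, an algorithm is correct on at most one $k$-set with this outcome.
So it succeeds with probability $o(1)$.

Now suppose that $\Delta\leq\log^3n$, and let $X=|\partial K|/m$.
By Lemma~\ref{Lem_occ}, the mean of $|\partial K|$ is at least $m(1-\eul^{-k/m})\geq k/2$, and its variance is at most its mean.
Together with Lemma~\ref{Lem_cover} this shows that \whp
\[
|\partial K|\geq k/4\qquad\text{and}\qquad X^\Delta\geq\tfrac12(k/n)^{1-\eps}.
\]
Condition on such an outcome of the balls of $K$.
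Let $D$ be the set of healthy individuals whose balls land in $\Delta$ distinct positive tests.
Each healthy individual belongs to $D$ independently, with probability at least $X^\Delta(1-\Delta^2/|\partial K|)=(1-o(1))X^\Delta$.
Hence Chebyshev's inequality gives $|D|\geq k(n/k)^\eps/3$ \whp{}

Given such a set $D$, the first balls of its members are independent and, by symmetry, uniform on $\partial K$.
They miss some positive test with probability at most $m\exp(-|D|/m)=o(1)$.
Thus \whp{} every positive test contains at least two candidates, one from $K$ and one from $D$.
In that case the initial step marks nobody, and {\tt DD} returns the empty set.
Moreover, the first individual that {\tt SCOMP} marks is uniform among the candidates that lie in $\Delta$ distinct tests.
These include all of $D$ and at most $k$ infected individuals.
So {\tt SCOMP} marks a healthy individual with probability at least $1-k/|D|=1-o(1)$.
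\end{proof}

\end{document}
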